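\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\te}{\theta}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\spec}{{\mathrm{sp}}}
\newcommand{\ov}[1]{{\overline{#1}}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Real rank zero without comparison]{Real rank zero for
 crossed products by automorphisms with Rokhlin properties,
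 without comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55; Secondary 19K14, 46L40, 46L80.}

\begin{document}

\begin{abstract}
Let $A$ be an infinite dimensional simple unital C*-algebra with real
rank zero and stable rank one, and let $\af$ be an automorphism with
either the Rokhlin property or the tracial Rokhlin property.
We prove that $C^* (\Z, A, \af)$ has real rank zero.
Nothing is assumed about comparison of projections.
We also give necessary and sufficient conditions, in terms of the
action on $K_0 (A),$ for the crossed product to have stable rank one
and for traces to determine its order on projections.

For automorphisms with the Rokhlin property, we drop simplicity as
well, and weaken stable rank one to separativity.
The crossed product then has real rank zero exactly when every
invariant $K_1$-class of an equivariant quotient of $A$ lifts to an
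invariant class.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

We determine when real rank zero passes to the crossed product by an
automorphism with a Rokhlin property.
Osaka and Phillips~\cite{OP} introduced the tracial Rokhlin property.
They proved that, for stably finite simple unital C*-algebras, crossed
products by such automorphisms preserve the combination of three
properties: real rank zero, stable rank one, and order on projections
determined by traces.
Their proofs of the first two conclusions depend on the third
hypothesis.
That hypothesis is now known to be a real restriction.
There is a simple unital C*-algebra with real rank zero and stable rank
one whose $K_0$-group is not weakly unperforated~\cite{RR1}.

We show that real rank zero does not depend on comparison at all.
Let $A$ be an infinite dimensional simple unital C*-algebra with real
rank zero and stable rank one, and let $\af$ have the Rokhlin property
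or the tracial Rokhlin property.
Then $C^* (\Z, A, \af)$ has real rank zero (Theorem~\ref{RRSimple}).
The other two properties are governed by the type semigroup
$S (A, \af),$ which is obtained from the semigroup of projection classes
over $A$ by identifying each class with its image under~$\af.$
The crossed product has stable rank one if and only if $S (A, \af)$
has cancellation (Theorem~\ref{SRSimple}).
Traces determine its order on projections if and only if invariant
traces determine the order on $S (A, \af)$ (Theorem~\ref{Order}).

The method also applies to algebras which are not simple, and even to
algebras with no traces.
Let $A$ be any separative unital C*-algebra with real rank zero, and let
$\af$ have the Rokhlin property.
Then $C^* (\Z, A, \af)$ has real rank zero if and only if the map of
fixed point groups
\[
K_1 (A)^{\af} \longrightarrow K_1 (A / I)^{\af}
\]
is surjective for every invariant ideal $I \subset A$
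(Theorem~\ref{RRGeneral}).
When this happens, stable rank one is again equivalent to cancellation
in $S (A, \af)$ (Theorem~\ref{SRGeneral}).
In all cases, $S (A, \af)$ is isomorphic to the semigroup of projection
classes over the crossed product on which the Pimsner-Voiculescu
boundary map vanishes (Theorem~\ref{Exact}).
The obstruction to real rank zero is the one found by Brown and Pedersen
for extensions~\cite{BP}.
It was studied for purely infinite algebras by Pasnicu and
R{\o}rdam~\cite{PR}.

The earlier permanence theorems we know of either assume comparison or
assume something from which it follows in the crossed product.
Lin~\cite{Ln2} treats simple algebras with tracial rank zero, and
Hua~\cite{Hu} treats $\af$-simple AF~algebras.
Elliott, Li, Niu, and Wang~\cite{ELNW} allow amenable groups and much
weaker towers, but their theorem on real rank zero requires strict
comparison.
In both \cite{OP} and~\cite{ELNW}, the ends of a tower are discarded,
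and comparison is used to absorb them.

We keep the ends.
A system of towers gives two subalgebras $C$ and $D$ of the crossed
product, each isomorphic to a corner of a matrix algebra over~$A.$
One contains the middles of the towers.
The other contains the passage from their tops to their bottoms.
This is a decomposition in the sense of Willett and Yu~\cite{WY} (see
also~\cite{JW}), and the subalgebras are versions of the one in
Lemma~2.6 of~\cite{OP}.
An approximately central partition of unity writes any element $x$ as
$t x + (1 - t) x,$ with summands in $C$ and~$D.$
The main step, Proposition~\ref{Split}, is to correct $t$ by the
logarithm of a suitable unitary, so that the two summands have
{\emph{orthogonal}} ranges.
Projections can then be chosen in $C$ and in $D$ independently.
The idea of first extending a unitary across a singular point comes from
the proof by Friis and R{\o}rdam of Lin's theorem~\cite{FR}.

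Two matters are not settled here.
We do not decide whether $S (A, \af)$ can fail to have cancellation when
$A$ is simple with stable rank one.
Nor do we decide whether separativity can be omitted.
(Stably finite simple C*-algebras with real rank zero need not have
stable rank one~\cite{RR2}.)

The sections are arranged as follows.
Section~\ref{Sec:Prelim} contains the definitions and the known results
we use.
The subalgebras are constructed in Section~\ref{Sec:Tower}, and the
orthogonal splitting in Section~\ref{Sec:Split}.
Sections \ref{Sec:RR}, \ref{Sec:Ord}, and~\ref{Sec:SR} deal with real
rank, the order on projections, and stable rank.
Section~\ref{Sec:Ex} has examples.

\section{Rokhlin properties and the type semigroup}\label{Sec:Prelim}

We start with the facts about real rank zero on which the paper rests.
Ideals are always closed.
For a C*-algebra $R,$ let $V (R)$ be the monoid of Murray-von Neumann
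classes of projections in matrix algebras over~$R.$
In an abelian monoid, $x \leq y$ means that $x + z = y$ for some~$z.$
The monoid has {\emph{cancellation}} if $x + z = y + z$ implies $x = y.$
It has {\emph{refinement}} if whenever $x_1 + x_2 = y_1 + y_2$ there are
$z_{i, j}$ with $x_i = z_{i, 1} + z_{i, 2}$ and
$y_j = z_{1, j} + z_{2, j}.$
We call $R$ {\emph{separative}} if $2 x = x + y = 2 y$ implies $x = y$
in $V (R).$
Separativity follows from stable rank one, and it passes to matrix
algebras and hereditary subalgebras.

\begin{thm}\label{Known}
\mbox{}
\begin{itemize}
\item[(1)]
(\cite{BP}, Sections 2 and~3.)
A C*-algebra $R$ has real rank zero if and only if for every positive
$h \in R$ and $\ep > 0$ there is a projection $p \in \ov{h R h}$ with
$\| p h - h \| < \ep.$
In this case, hereditary subalgebras, quotients, and matrix algebras of
$R$ have real rank zero, and projections lift from quotients.
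\item[(2)]
(\cite{AGOP}, Section~1 and Theorem~7.2.)
If $R$ has real rank zero, then $V (R)$ has refinement.
\item[(3)]
(\cite{Bl}, Section~6.5.)
A unital C*-algebra $R$ with real rank zero has stable rank one if and
only if $V (R)$ has cancellation.
\item[(4)]
(\cite{Ln}.)
If $R$ is unital and has real rank zero, then the unitaries with finite
spectrum are dense in the identity component $U_0 (R)$ of the unitary
group.
\item[(5)]
(\cite{AGOR}, Theorem~3.1.)
If $R$ is unital, separative, and has real rank zero, then
$U (R) / U_0 (R) \to K_1 (R)$ is an isomorphism.
\item[(6)]
(\cite{Pe}, Theorem~3.1, and polar decomposition.)
Let $H$ be a separative ideal with real rank zero in a unital
C*-algebra~$R.$
A unitary in $R / H$ whose index in $K_0 (H)$ is zero lifts to a unitary
in~$R.$
\end{itemize}
\end{thm}

\begin{dfn}\label{Towers}
Let $A$ be a unital C*-algebra and let $\af \in \Aut (A).$
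Given a finite set $F \subset A,$ $\ep > 0,$ and $n \in \N,$ a
{\emph{system of towers}} for $(F, \ep, n)$ consists of orthogonal
projections $e_{\nu, j} \in A,$ possibly zero, for $\nu \in \{ 0, 1 \}$
and $0 \leq j \leq n + \nu,$ such that:
\begin{itemize}
\item[(1)]
$\| \af (e_{\nu, j}) - e_{\nu, j + 1} \| < \ep$ whenever $j < n + \nu.$
\item[(2)]
$\| [e_{\nu, j}, a] \| < \ep$ for all $\nu$ and $j$ and all $a \in F.$
\end{itemize}
Its {\emph{remainder}} is $r = 1 - \sum_{\nu, j} e_{\nu, j}.$

The automorphism has the {\emph{Rokhlin property}} if for all
$(F, \ep, n)$ there is such a system with $r = 0.$
It has the {\emph{two tower tracial Rokhlin property}} if for all
$(F, \ep, n)$ and every nonzero projection $p \in A$ there is such a
system with $r \precsim p.$
\end{dfn}

The Rokhlin property is that of Definition~1.5 of~\cite{OP}.
The second property is suggested in the discussion following that
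definition.
It is implied by the Rokhlin property.
It is also implied by the tracial Rokhlin property of Definition~1.1
of~\cite{OP}, by taking $e_{1, j} = 0$ for all~$j.$

\begin{ntn}\label{Hyp}
From now on, $A$ is a unital C*-algebra with real rank zero,
$\af \in \Aut (A),$ and $B = C^* (\Z, A, \af).$
The standard unitary is $u,$ so that $u a u^* = \af (a),$ and the dual
action is given by ${\widehat{\af}}_{\zeta} (u) = \zeta u.$
We work under one of the following hypotheses:
\begin{itemize}
\item[(R)]
$A$ is separative, and $\af$ has the Rokhlin property.
\item[(T)]
$A$ is simple, infinite dimensional, and has stable rank one, and $\af$
has the two tower tracial Rokhlin property.
\end{itemize}
\end{ntn}

The next definition is the noncommutative form of Tarski's type
semigroup; compare~\cite{Rn}.

\begin{dfn}\label{Type}
The {\emph{type semigroup}} $S = S (A, \af)$ is the quotient of $V (A)$
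by the relation which identifies $\sum_j x_j$ with
$\sum_j \af_*^{n_j} (x_j),$ for all finite families $x_j \in V (A)$ and
$n_j \in \Z.$
The inclusion of $A$ in $B$ induces a homomorphism
$\io \colon S \to V (B).$
\end{dfn}

Refinement in $V (A)$ shows that the relation is transitive.
It also shows that an element related to $x_1 + x_2$ is a sum of elements
related to $x_1$ and to~$x_2.$
Hence $S$ has refinement.
A sum in $S$ is zero only if its terms are zero.

\begin{lem}\label{Small}
Assume~(T).
Then $B$ is simple, every nonzero hereditary subalgebra of $B$ contains
a nonzero projection, and every nonzero element of $V (B)$ dominates
$\io (w)$ for some nonzero $w \in S.$
Moreover, in each of $V (A),$ $S,$ and $V (B),$ given nonzero
$x_1, \ldots, x_l$ and $n \in \N,$ there is a nonzero $w$ with
$n w \leq x_j$ for all~$j.$
\end{lem}

\begin{proof}
We first argue as in Lemma~1.13 of~\cite{OP}.
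Suppose $\af^n = \Ad (v)$ with $n > 0.$
Choose towers for $(\{ v \}, \, (n + 2)^{-1}, \, n)$ whose remainder is
subequivalent to a projection other than~$1.$
Since $A$ is finite, the remainder is not~$1,$ so $e_{\nu, 0} \neq 0$
for some~$\nu.$
But $\| e_{\nu, n} - e_{\nu, 0} \| < 1,$ contradicting orthogonality.
So all nonzero powers of $\af$ are outer.
Then $B$ is simple by Theorem~3.1 of~\cite{Ks}.
By Theorem~4.2 of~\cite{JO}, each nonzero hereditary subalgebra of $B$
contains a nonzero projection equivalent to a projection in~$A.$
This gives the first three assertions.

In $V (A),$ simplicity and refinement provide a nonzero common lower
bound for $x_1, \ldots, x_l$ and $[1].$
Lemma~2.3 of~\cite{OP} gives a nonzero $w$ with $n w$ below this bound.
The statements for $S$ and $V (B)$ follow.
\end{proof}

\section{Rokhlin towers and a pair of subalgebras}\label{Sec:Tower}

In this section, we use towers to cover the crossed product by two
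subalgebras with real rank zero.
Each comes from a way of numbering the levels.

\begin{ntn}\label{BX}
Let $X \in A$ be selfadjoint with $\spec (X) \subset \Z.$
Write $X = \sum_j j p_j,$ where the $p_j$ are its spectral projections,
and set
\[
B_X = \sum_{i, j} p_i A u^{i - j} p_j.
\]
Let $W_X$ be the row $(p_j u^j)_{j \in \spec (X)}.$
Then $W_X W_X^* = 1,$ and $W_X^* W_X$ is the diagonal projection with
entries $\af^{- j} (p_j).$
So $B_X$ is a unital C*-subalgebra of $B,$ and $b \mapsto W_X^* b W_X$ is
an isomorphism from $B_X$ to a corner of a matrix algebra over~$A.$
Let $\te_X \colon V (B_X) \to S$ be the map it induces.
\end{ntn}

We record three immediate facts.
The map $\io \circ \te_X$ is the one induced by $B_X \subset B.$
For $b \in B_X$ we have
\begin{equation}\label{Dual}
{\widehat{\af}}_{\zeta} (b) = \zeta^X b \zeta^{- X}.
\end{equation}
Finally, let $p$ be a projection over $A$ which commutes with~$X.$
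Then $p$ is a projection over $B_X,$ and
$\te_X [p] = \sum_j [\af^{- j} (p_j p)]$ is the class of $p$ in~$S.$

\begin{lem}\label{BXY}
Let $X, Y \in A$ be commuting selfadjoint elements with spectrum in~$\Z.$
Let $q_l$ be the spectral projection of $X - Y$ at $l,$ and set
$B_{X, Y} = \bigoplus_l q_l B_X q_l.$
Then $B_{X, Y} \subset B_X \cap B_Y,$ and $\te_X$ and $\te_Y$ agree on
classes of projections over $B_{X, Y}.$
\end{lem}

\begin{proof}
Under $q_l,$ the spectral projection of $X$ at $j$ coincides with that
of $Y$ at $j - l.$
Therefore $q_l B_X q_l = q_l B_Y q_l.$
For $b$ in this corner, the $(i - l, \, j - l)$ entry of $W_Y^* b W_Y$ is
obtained by applying $\af^l$ to the $(i, j)$ entry of $W_X^* b W_X,$ and
all other entries are zero.
\end{proof}

It is convenient to make approximate relations exact.
For a directed set $\Ld,$ let
\[
\cB = \ell^{\infty} (\Ld, B) / c_0 (\Ld, B),
\]
the quotient by the nets which converge to zero.
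We regard $B \subset \cB$ as the constant nets.
Let $S_{\Ld}$ be the monoid of nets in $S,$ modulo eventual equality.
Constant nets give an order embedding $S \subset S_{\Ld}.$
Given commuting pairs $(X_{\ld}, Y_{\ld})$ as in Lemma~\ref{BXY}, let
$C,$ $D,$ and $E$ be the images in $\cB$ of
\[
\prod_{\ld} B_{X_{\ld}}, \qquad \prod_{\ld} B_{Y_{\ld}},
\andeqn \prod_{\ld} B_{X_{\ld}, Y_{\ld}}.
\]
Projections over these algebras lift to nets of projections, and they
are equivalent exactly when their lifts are eventually equivalent.
So the maps $\te_{X_{\ld}}$ and $\te_{Y_{\ld}}$ give homomorphisms
\[
\te_C \colon V (C) \to S_{\Ld} \andeqn \te_D \colon V (D) \to S_{\Ld},
\]
which agree on classes of projections over $E \subset C \cap D.$
If $J$ is an ideal of $D,$ then
\[
D^+ = D + \ov{J \cB J}
\]
is a C*-algebra with $\ov{J \cB J}$ as an ideal.
An approximate identity for $J$ is one for $\ov{J \cB J},$ so
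$D \cap \ov{J \cB J} = J.$

\begin{prp}\label{Decomp}
Assume (R) or~(T).
One can choose $\Ld,$ the pairs $(X_{\ld}, Y_{\ld}),$ a positive
contraction $t \in E$ represented by a net in $A,$ and an ideal
$J \subset D,$ such that:
\begin{itemize}
\item[(1)]
$C,$ $D,$ and $E$ are separative and have real rank zero.
Every unitary in $M_l (E)$ with trivial $K_1$-class has the form
$e^{2 \pi i k},$ with $k \in M_l (E)$ selfadjoint and
$\| k \| \leq \frac{1}{2}.$
\item[(2)]
$A \subset E,$ and for a projection $p$ over $A,$ both $\te_C [p]$ and
$\te_D [p]$ are the class of $p$ in~$S.$
\item[(3)]
$t$ commutes with $B,$ and
\[
t B \subset C, \qquad (1 - t) B \subset D^+,
\andeqn t (1 - t) B \subset E.
\]
\item[(4)]
In case~(R), we have $J = 0.$
In case~(T), every projection $s$ over $J$ satisfies $\te_D [s] \leq w$
for all nonzero $w \in S,$ and $s \precsim q$ over $\cB$ for all nonzero
projections $q$ over~$B.$
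\end{itemize}
\end{prp}

\begin{proof}
Let $\Ld$ consist of the pairs $\ld = (F, n)$ with $F \subset A$ finite
and $n \geq 3,$ ordered in the obvious way.
For each $\ld$ choose towers for $(F, n^{-2}, n).$
In case~(R), take $r = 0.$
In case~(T), use Lemma~\ref{Small} to arrange that $n [r] \leq [p]$ for
every nonzero projection $p \in F.$
We usually suppress~$\ld.$

With $m = \lfloor n / 2 \rfloor,$ define
\[
X = \sum_{\nu, j} j e_{\nu, j}
\andeqn
Y = \sum_{\nu} \Big( \sum_{j \leq m} j e_{\nu, j}
      + \sum_{j > m} (j - n - \nu - 1) e_{\nu, j} \Big).
\]
Thus $Y$ is equal to $- 1$ on the tops $e_{\nu, n + \nu}$ of both towers.
Its kernel projection is
\[
g = r + e_{0, 0} + e_{1, 0}.
\]
Let $\ph \colon [0, n + 1] \to [0, 1]$ be zero on
$\{ 0 \} \cup [n, n + 1],$ equal to $1$ at $m,$ and linear on $[0, m]$
and on $[m, n].$
Set
\[
t = \sum_{\nu, j} \ph (j) e_{\nu, j}.
\]

We prove~(1).
The algebras $B_X,$ $B_Y,$ and $B_{X, Y}$ are finite direct sums of
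corners of matrix algebras over $A,$ so they are separative and have
real rank zero.
Real rank zero passes to products and quotients, and separativity passes
to $C,$ $D,$ and $E$ by lifting projections.
Let $v \in M_l (E)$ be a unitary with $[v] = 0.$
By Theorem~\ref{Known}(5), it is a product of exponentials.
So it lifts to unitaries $v_{\ld} \in U_0 (M_l (B_{X, Y})).$
By Theorem~\ref{Known}(4), there are selfadjoint $k_{\ld}$ with
$\| k_{\ld} \| \leq \frac{1}{2}$ and
$\| v_{\ld} - e^{2 \pi i k_{\ld}} \| < 1 / n.$
These represent the required~$k.$

For~(2), let $e$ run through the $2 n + 3$ levels and the remainder.
If $a \in F$ then
\[
\Big\| a - \sum_e e a e \Big\| \leq \sum_e \| [e, a] \|
 \leq \frac{4 n + 6}{n^2}.
\]
So each element of $A$ is represented by a net of elements of $A$ which
commute with $X$ and $Y,$ and hence lie in $B_{X, Y}.$
For a projection over $A,$ the net may be taken to consist of
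projections.
This gives~(2).

In the rest of the proof, $\approx$ means that the difference converges
to zero along~$\Ld.$
Summing over the levels below the tops and taking complements gives
\[
\af (r + e_{0, n} + e_{1, n + 1}) \approx g.
\]
Therefore $r' = u r u^* \in \cB$ is represented by projections in
$g A g,$ which commute with~$Y.$
So $r, r' \in D,$ and $\te_D [r] = \te_D [r']$ is represented by the
net $([r_{\ld}]).$
Let $J$ be the ideal of $D$ generated by $r$ and~$r'.$
A projection $s$ over $J$ satisfies $[s] \leq l ([r] + [r'])$ in $V (D)$
for some~$l.$
The choice of the remainders now gives the first assertion about $s$
in~(4).
The second follows on applying $\io$ and using Lemma~\ref{Small}.

It remains to prove~(3).
The element $t$ commutes with $A$ by the commutator estimate above.
It commutes with $u$ because $\ph$ vanishes at the bottoms and tops of
the towers and $| \ph (j + 1) - \ph (j) | \leq 3 / n.$
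For $j < n + \nu,$ the element $u e_{\nu, j}$ is within $n^{-2}$ of
$e_{\nu, j + 1} u e_{\nu, j}.$
The latter belongs to $B_X,$ and it belongs to $B_{X, Y}$ unless $j = m.$
Since $\ph (m) = 1,$ we get $u t \in C$ and $u t (1 - t) \in E.$
For the tops, we have
\[
u e_{\nu, n + \nu} \approx g u e_{\nu, n + \nu} \in B_Y.
\]
Hence $u (1 - t) - u r \in D.$
Since $u r = r' u r \in J \cB J,$ it follows that $u (1 - t) \in D^+.$

Finally, let $R \subset \cB$ be a C*-subalgebra, and let $\rho \in R$ be
a positive element which commutes with~$B.$
Then $\{ b \in B \colon \rho b \in R \}$ is a C*-subalgebra of~$B.$
Indeed, $\rho b \in R$ implies $\rho^{1/2} b \in R,$ and
$\rho b_1 b_2 = (\rho^{1/2} b_1) (\rho^{1/2} b_2).$
In each of our three cases this subalgebra contains $A$ and $u,$ so it
is all of~$B.$
\end{proof}

We fix these objects for the rest of the paper.
In $M_l (\cB)$ we write $t$ for $1 \otimes t.$
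The inclusions in~(3) then hold for matrix algebras.

\section{Splitting elements of the crossed product}\label{Sec:Split}

This section contains the main step.
We write suitable elements of $B$ as sums of an element of $C$ and an
element of $D^+$ whose ranges are orthogonal.
Either (R) or~(T) is assumed throughout.

\begin{dfn}\label{Adm}
Let $a \in M_l (B)$ be a positive contraction, and let $L \subset B$ be
the ideal such that $a - a^2$ generates $M_l (L).$
The image of $a$ in $M_l (B / L)$ is a projection.
We call $a$ {\emph{admissible}} if the class of this projection is in the
range of $K_0 (A) \to K_0 (B / L).$
\end{dfn}

If $B$ is simple, every positive contraction which is not a projection
is admissible, because $L = B.$

\begin{lem}\label{Log}
Let $a \in M_l (B)$ be admissible.
Set
\[
\omega = e^{2 \pi i t}, \qquad y = 1 + (\omega - 1) a,
\andeqn z = t (1 - t) (a - a^2).
\]
Then $y, z \in M_l (E),$ and there is a selfadjoint $k \in M_l (E)$ such
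that $\| k \| \leq \frac{1}{2}$ and
$e^{2 \pi i k} - y \in \ov{z M_l (E) z}.$
\end{lem}

\begin{proof}
By Proposition~\ref{Decomp}(3), the formula
$\Phi (f \otimes b) = f (t) b$ defines a homomorphism
\[
\Phi \colon C_0 ((0, 1)) \otimes B \to E.
\]
In particular, $y, z \in M_l (E).$
Set $H = \ov{z M_l (E) z}.$
We may assume $1 \notin H,$ since otherwise $k = 0$ works.
Let $K \subset E$ be the ideal such that $z$ generates $M_l (K).$
Since $H$ is a full hereditary subalgebra of $M_l (K),$ the inclusion
induces isomorphisms $K_* (H) \to K_* (K).$
The element $y$ is normal, commutes with $z,$ and satisfies
\[
1 - y^* y = | \omega - 1 |^2 (a - a^2) \in H.
\]
So $H$ is an ideal in the C*-algebra $R$ generated by $1,$ $y,$ and $H,$
and $y$ is unitary modulo~$H.$

We claim that $[y] = 0$ in $K_1 (E / K).$
With $L$ as in Definition~\ref{Adm}, the map $\Phi$ sends
$C_0 ((0, 1)) \otimes L$ into~$K.$
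Composing the induced map on quotients with the Bott map gives a
homomorphism
\[
\partial \colon K_0 (B / L) \to K_1 (E / K)
\]
such that $\partial [a] = [y].$
If $p$ is a projection over $A,$ then $t p$ is a selfadjoint matrix over
$E,$ and $\partial [p] = [e^{2 \pi i t p}] = 0.$
Since $a$ is admissible, the claim follows.

By naturality, the index in $K_0 (H)$ of the image of $y$ in $R / H$ is
mapped to zero in $K_0 (K).$
So it is zero, and Theorem~\ref{Known}(6) gives a unitary
$v_1 \in y + H.$
By the claim, the class of $v_1$ in $K_1 (E)$ comes from
$K_1 (K) \cong K_1 (H).$
Since $H$ has an approximate identity of projections, this class comes
from a unital corner of~$H.$
By Theorem~\ref{Known}(5), it is represented by a unitary
$v_2 \in 1 + H.$
Then $v_1 v_2^*$ is a unitary in $y + H$ with trivial class in
$K_1 (E).$
Apply Proposition~\ref{Decomp}(1).
\end{proof}

\begin{prp}\label{Split}
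Let $a \in M_l (B)$ be admissible.
There is a selfadjoint element $k \in \ov{a M_l (\cB) a}$ such that:
\begin{itemize}
\item[(1)]
$b_1 k b_2 \in M_l (E)$ for all $b_1, b_2 \in M_l (B).$
\item[(2)]
Whenever $x \in M_l (B)$ satisfies $a x = x,$ the elements
\[
c = (t - k) x \in M_l (C) \andeqn d = (1 - t + k) x \in M_l (D^+)
\]
lie in $\ov{a M_l (\cB)},$ and satisfy $c + d = x$ and $c^* d = 0.$
\item[(3)]
If $a$ is a projection, then $t a - k$ is a subprojection of~$a.$
\end{itemize}
\end{prp}

\begin{proof}
Take $\omega,$ $y,$ $z,$ and $k$ from Lemma~\ref{Log}, and set
$v = e^{2 \pi i k}.$
Let $H_1$ be the hereditary subalgebra of $M_l (E)$ generated by
$t (1 - t) a.$
It contains $y - 1$ and $z,$ hence $v - 1.$
The only zero of $s \mapsto e^{2 \pi i s} - 1$ on
$[- \frac{1}{2}, \frac{1}{2}]$ is at~$0.$
Therefore $k \in H_1 \subset \ov{a M_l (\cB) a}.$
Together with Proposition~\ref{Decomp}(3), this gives~(1), and all
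of~(2) except the relation $c^* d = 0.$

To prove that relation, represent $M_l (\cB)$ faithfully on a Hilbert
space, and set $\cK = \ker (1 - a).$
This subspace reduces~$t.$
Since $z \cK = 0,$ the operators $v,$ $y,$ and $\omega$ agree on~$\cK.$
So $\cK$ reduces $v,$ and $f (v)$ agrees with $f (\omega)$ on $\cK$ for
every bounded Borel function~$f.$
Let $P$ be the spectral projection of $k$ for $[- \frac{1}{2}, 0),$ and
let $Q$ be the projection onto $\cK \cap \ker (1 - t).$
Take $f (e^{2 \pi i s}) = s$ for $0 \leq s < 1.$
Then $f (v) = k + P,$ while $f (\omega)$ agrees with $t - Q$ on~$\cK.$
Thus
\[
(t - k) \xi = (P + Q) \xi \qquad {\mbox{for all $\xi \in \cK.$}}
\]
On the range of $Q$ we have $v = 1,$ and hence $k = 0.$
So $P Q = 0,$ and $P + Q$ is a projection.
The range of $x$ is contained in $\cK,$ whence
\[
c = (P + Q) x \andeqn d = (1 - P - Q) x.
\]
Therefore $c^* d = 0.$

For~(3), take $x = a.$
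Then $c = t a - k$ is selfadjoint, $c a = c,$ and $c (a - c) = 0.$
\end{proof}

\section{Real rank of crossed products}\label{Sec:RR}

Here we turn the splitting into projections, and prove the two theorems
on real rank.
In case~(R), both $C$ and $D^+ = D$ have real rank zero.
In case~(T), we must first absorb the contribution of the remainder.
The choice of $s$ in the next proof plays the role of Lemma~4.4
of~\cite{OP}.

\begin{lem}\label{Absorb}
Assume~(T).
Let $h \in M_l (D^+)$ be a positive contraction, let $q \in M_l (B)$ be a
nonzero projection with $q h = 0,$ and let $0 < \ep < 1.$
Then the hereditary subalgebra of $M_l (\cB)$ generated by $h + q$
contains a projection $p,$ equivalent to a projection in $M_l (D),$ such
that $\| p h - h \| < \ep.$
\end{lem}

\begin{proof}
To simplify the notation, take $l = 1.$
Set $\eta = \ep / 4$ and $\dt = \eta^2 / 20.$
Since $D$ has real rank zero, $h$ is within $\dt / 2$ of a sum $h_0 + b$
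of selfadjoint elements, with $h_0 \in D$ having finite spectrum and
$b \in \ov{J \cB J}.$
Let $f_1, \ldots, f_N$ be the spectral projections of~$h_0.$
Each $f_j J f_j$ has an approximate identity of projections.
Their sums form an approximate identity for $J,$ hence for
$\ov{J \cB J}.$
So there is a projection $s \in J$ which commutes with $h_0$ and
satisfies $\| b - s b s \| < \dt / 2.$
Set
\[
h_1 = (1 - s) h_0 \in D, \qquad h_2 = s (h_0 + b) s,
\andeqn h' = h_1 + h_2.
\]
Then $\| h - h' \| < \dt.$

Let $p_1 \in D$ be the spectral projection of $h_1$ for $[\eta, \infty).$
Let $f$ be the continuous function which is $0$ on $(- \infty, 0],$
linear on $[0, \eta],$ and $1$ on $[\eta, \infty).$
Set $m = f (h_2).$
Since $(p_1 + m)^2 \leq \eta^{-2} (h')^2,$ we have
\begin{equation}\label{Est}
\| z (p_1 + m) \| \leq \eta^{-1} \| z h' \|
\qquad {\mbox{for all $z \in \cB.$}}
\end{equation}
By Proposition~\ref{Decomp}(4), there is $\sigma \in \cB$ with
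$\sigma^* \sigma = s$ and $\sigma \sigma^* \leq q.$
Define
\[
v = p_1 + m + \sigma (s - m^2)^{1/2}.
\]
Then $v = v (p_1 + s).$
By~(\ref{Est}) with $z = q,$ we get
$\| v^* v - (p_1 + s) \| \leq 2 \dt / \eta < \frac{1}{2}.$
So $v^* v$ is invertible in the corner given by $p_1 + s,$ and
\[
p' = v (v^* v)^{-1} v^*
\]
is a projection equivalent to $p_1 + s \in D.$
The element $x = (h' - \eta)_+$ satisfies $v x = x,$ so $p' x = x.$
Since $\| h - x \| < 2 \eta,$ we get $\| p' h - h \| < 2 \eta.$

Choose a continuous function $g \colon [0, 1] \to [0, 1]$ with
$g (0) = 0$ and $g = 1$ on $[\dt, 1].$
Set $z = 1 - g (h) - q.$
Then $z \sigma = 0$ and $\| z h' \| \leq 2 \dt.$
By~(\ref{Est}),
\[
\| z p' \| \leq \sqrt{2} \, \| z v \| \leq 3 \dt / \eta.
\]
Thus $(1 - z) p' (1 - z),$ which is in the required hereditary
subalgebra, is within $\eta / 3$ of~$p'.$
Functional calculus gives a projection $p$ in that subalgebra with
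$\| p - p' \| < \eta.$
It is equivalent to $p',$ and $\| p h - h \| < 3 \eta.$
\end{proof}

\begin{prp}\label{Interp}
Assume (R) or~(T).
Let $a \in M_l (B)$ be admissible, let $x \in M_l (B)$ satisfy $a x = x,$
and let $\ep > 0.$
In case~(R), set $q = 0.$
In case~(T), let $q \in M_l (B)$ be a nonzero projection with $q a = 0.$
Then there is a projection $p \in \ov{(a + q) M_l (B) (a + q)}$ such that
\[
\| p x - x \| < \ep \andeqn [p] \in \io (S).
\]
\end{prp}

\begin{proof}
We may assume $\| x \| \leq 1$ and $\ep < 1.$
Write $x = c + d$ as in Proposition~\ref{Split}.
Since $c^* c + d^* d = x^* x,$ both $c$ and $d$ are contractions.
Also $q c = q d = 0.$
Real rank zero of $C$ gives a projection $p_C \in \ov{c M_l (C) c^*}$ with
$\| p_C c - c \| < \ep / 4.$
Next, there is a projection $p_D$ in the hereditary subalgebra of
$M_l (\cB)$ generated by $d d^* + q,$ equivalent to a projection in
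$M_l (D),$ with $\| p_D d - d \| < \ep / 4.$
In case~(R), this follows from real rank zero of~$D.$
In case~(T), apply Lemma~\ref{Absorb} to $h = d d^*$ with tolerance
$\ep^2 / 16.$

Since $c^* d = 0$ and $c^* q = 0,$ the projections $p_C$ and $p_D$ are
orthogonal.
So $p' = p_C + p_D$ is a projection in the hereditary subalgebra of
$M_l (\cB)$ generated by $b = a + q,$ and $\| p' x - x \| < \ep / 2.$
Choose $j$ such that $\| p' - b^{1/j} p' b^{1/j} \| < \ep / 4.$
Lift $p'$ to a net of projections $p_{\ld} \in M_l (B).$
For large $\ld,$ both estimates hold for~$p_{\ld}.$
Also, for large $\ld,$ the projection $p_{\ld}$ is equivalent to the
direct sum of a projection over $B_{X_{\ld}}$ and a projection
over~$B_{Y_{\ld}},$ so $[p_{\ld}] \in \io (S).$
Functional calculus on $b^{1/j} p_{\ld} b^{1/j}$ gives a projection
$p \in \ov{b M_l (B) b}$ with $\| p - p_{\ld} \| < \ep / 2.$
\end{proof}

\begin{thm}\label{RRSimple}
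Let $A$ be an infinite dimensional simple unital C*-algebra with real
rank zero and stable rank one.
Let $\af \in \Aut (A)$ have the two tower tracial Rokhlin property; for
example, let it have the Rokhlin property or the tracial Rokhlin
property.
Then $C^* (\Z, A, \af)$ has real rank zero.
\end{thm}

\begin{proof}
We verify the condition in Theorem~\ref{Known}(1).
Let $h \in B$ be positive, and let $\ep > 0.$
If $0$ is not an accumulation point of $\spec (h),$ use the support
projection of~$h.$
Otherwise, choose $\mu_1, \mu_2 \in \spec (h)$ with
$0 < \mu_1 < \mu_2 < \ep.$
Choose a continuous $f \colon [0, \infty) \to [0, 1]$ which vanishes on a
neighborhood of $[0, \mu_1],$ is equal to $\frac{1}{2}$ at $\mu_2,$ and is
equal to $1$ on $[\ep, \infty).$
Then $a = f (h)$ is not a projection.
It is admissible, since $B$ is simple.
By Lemma~\ref{Small} and the choice of $\mu_1,$ there is a nonzero
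projection $q \in \ov{h B h}$ with $q a = 0.$
Proposition~\ref{Interp}, with $x = (h - \ep)_+,$ gives a projection
$p \in \ov{h B h}$ such that $\| p h - h \| < 2 \ep.$
\end{proof}

For the nonsimple case, we use the Pimsner-Voiculescu exact
sequence~\cite{PV}, in the form of the natural exact sequence
\begin{equation}\label{PV}
K_0 (A) \longrightarrow K_0 (B)
 \stackrel{\dt}{\longrightarrow} K_1 (A)^{\af} \longrightarrow 0.
\end{equation}
Here $K_1 (A)^{\af}$ is the subgroup fixed by~$\af_*.$

\begin{thm}\label{RRGeneral}
Let $A$ be a separative unital C*-algebra with real rank zero, let
$\af \in \Aut (A)$ have the Rokhlin property, and set
$B = C^* (\Z, A, \af).$
The following are equivalent:
\begin{itemize}
\item[(1)]
$B$ has real rank zero.
\item[(2)]
$K_0 (B) \to K_0 (B / L)$ is surjective for every ideal $L \subset B.$
\item[(3)]
$K_1 (A)^{\af} \to K_1 (A / I)^{\af}$ is surjective for every ideal
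$I \subset A$ with $\af (I) = I.$
\end{itemize}
\end{thm}

\begin{proof}
That (1) implies~(2) follows by lifting projections.

Assume~(2).
Let $h \in B$ be positive, and let $\ep > 0.$
Choose a continuous $f \colon [0, \infty) \to [0, 1]$ with $f (0) = 0$ and
$f = 1$ on $[\ep, \infty).$
Set $a = f (h)$ and $x = (h - \ep)_+,$ and let $L$ be the ideal generated
by $a - a^2.$
By~(2), there is a projection $e \in M_l (B)$ such that $[a] + [e]$ is a
multiple of $[1]$ in $K_0 (B / L).$
Then $a \oplus e$ is admissible.
For any $\eta > 0,$ Proposition~\ref{Interp} gives a projection
\[
p = \begin{pmatrix} p_0 & b \\ b^* & p_1 \end{pmatrix}
\]
in the hereditary subalgebra generated by $a \oplus e,$ such that
$\| (1 - p) (x \oplus e) \| < \eta.$
We have $p_0 \in \ov{a B a}$ and $b = b e.$
Therefore
\[
\| p_0 x - x \| < \eta, \qquad \| b \| < \eta,
\andeqn \| p_0 - p_0^2 \| = \| b b^* \| < \eta^2.
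\]
If $\eta$ is small enough, functional calculus on $p_0$ gives a
projection $p' \in \ov{h B h}$ with $\| p' h - h \| < 2 \ep.$
This proves~(1).

To compare (2) and~(3), we identify the ideals of~$B.$
Let $L \subset B$ be an ideal, and let $b \in L.$
Since $t b \in C$ and $(1 - t) b \in D,$ Equation~(\ref{Dual}) gives,
in $\cB,$
\[
{\widehat{\af}}_{\zeta} (b)
 = \zeta^X t b \zeta^{- X} + \zeta^Y (1 - t) b \zeta^{- Y}.
\]
The right side is represented by a net in $L,$ so
${\widehat{\af}}_{\zeta} (b) \in L.$
Thus $L$ is invariant under the dual action.
It follows that $L = C^* (\Z, I, \af)$ with $I = L \cap A,$ and that
$B / L = C^* (\Z, A / I, \af).$
Since $A$ has real rank zero, $K_0 (A) \to K_0 (A / I)$ is surjective.
Comparing the sequences~(\ref{PV}) for $A$ and for $A / I$ now shows that
(2) and~(3) are equivalent.
\end{proof}

\begin{cor}\label{Cases}
Under the hypotheses of Theorem~\ref{RRGeneral}, the crossed product has
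real rank zero in each of the following cases:
\begin{itemize}
\item[(1)]
$A$ has no invariant ideals other than $0$ and~$A.$
\item[(2)]
$A$ has stable rank one, and $\af_*$ is the identity on $K_1 (A).$
\end{itemize}
\end{cor}

\begin{proof}
Case~(1) is immediate.
In case~(2), stable rank one implies that $K_1 (A) \to K_1 (A / I)$ is
surjective for every ideal~$I.$
\end{proof}

\section{Order on projections in crossed products}\label{Sec:Ord}

In this section, we compare $V (B)$ with the type semigroup.
We begin by splitting a partial isometry.

\begin{prp}\label{Descend}
Let $x, y \in S.$
\begin{itemize}
\item[(1)]
Under~(R), if $\io (x) = \io (y)$ then $x = y.$
\item[(2)]
Under~(T), if $\io (x) \leq \io (y)$ then $x \leq y + w$ for every nonzero
$w \in S.$
\end{itemize}
\end{prp}

\begin{proof}
Represent $x$ and $y$ by projections $p, q \in M_l (A).$
Choose $s \in M_l (B)$ with $s^* s = p$ and $s s^* \leq q,$ and set
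$f = q - s s^*.$
In~(1), we arrange that $f = 0.$
The projections $p$ and $f$ are admissible, since $[f] = [q] - [p]$ in
$K_0 (B).$
Let $k$ and $k'$ be given by Proposition~\ref{Split} for $p$ and for~$f.$
Then
\[
p_1 = t p - k \andeqn q_1 = s p_1 s^* + (t f - k')
\]
are subprojections of $p$ and of~$q.$
Since $q_1 = t q - s k s^* - k',$ both are in $M_l (E).$
So are $p_2 = p - p_1$ and $q_2 = q - q_1.$
The partial isometries
\[
s p_1 = t s - s k \in M_l (C)
\andeqn s p_2 = (1 - t) s + s k \in M_l (D^+)
\]
have initial projections $p_1$ and $p_2,$ and final projections dominated
by $q_1$ and~$q_2.$

In~(1), the final projections are equal to $q_1$ and $q_2,$ and $D^+ = D.$
Since $\te_C$ and $\te_D$ agree on projections over $E,$ we get
\[
x = \te_C [p_1] + \te_D [p_2] = \te_C [q_1] + \te_D [q_2] = y.
\]

In~(2), choose $d \in q_2 M_l (D) p_2$ which agrees with $s p_2$ modulo
$M_l (\ov{J \cB J}).$
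Then $p_2 - d^* d \in p_2 M_l (J) p_2.$
This algebra therefore contains a projection $e$ such that
\[
\| (p_2 - e) (p_2 - d^* d) (p_2 - e) \| < 1.
\]
It follows that $p_2 - e \precsim q_2$ in $M_l (D).$
Using Proposition~\ref{Decomp}(4), we get
\[
x = \te_C [p_1] + \te_D [p_2]
 \leq \te_C [q_1] + \te_D [q_2] + \te_D [e] \leq y + w.
\qedhere
\]
\end{proof}

We also write $\dt$ for the map $V (B) \to K_1 (A)^{\af}$ obtained
from~(\ref{PV}).

\begin{thm}\label{Exact}
Assume~(R).
Then $\io$ is an isomorphism from $S (A, \af)$ onto
$\{ x \in V (B) \colon \dt (x) = 0 \}.$
In particular, $V (B) \cong S (A, \af)$ when $K_1 (A)^{\af} = 0.$
\end{thm}

\begin{proof}
Injectivity is Proposition~\ref{Descend}(1), and $\dt \circ \io = 0$
by~(\ref{PV}).
If $p$ is a projection over $B$ with $\dt [p] = 0,$ then $p$ is
admissible.
Apply Proposition~\ref{Interp} with $a = x = p$ and $\ep = 1.$
The resulting subprojection of $p$ must be $p$ itself.
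\end{proof}

In the simple case, all of $V (B)$ can be approximated from~$S.$

\begin{lem}\label{Sandwich}
Assume~(T).
Let $p \in V (B),$ and let $w \in S$ be nonzero.
There is $x \in S$ with $p \leq \io (x) \leq p + \io (w).$
If $\io (w) \leq p,$ there is also $y \in S$ with
$\io (y) \leq p \leq \io (y + w).$
\end{lem}

\begin{proof}
Choose orthogonal projections $e, f_1, f_2 \in M_l (B),$ with $f_1$ and
$f_2$ nonzero, such that $[e] = p$ and $[f_1] + [f_2] \leq \io (w).$
Apply Proposition~\ref{Interp} with $a = e + \frac{1}{2} f_1,$ with $e$ in
place of $x,$ with $q = f_2,$ and with $\ep = 1.$
The resulting projection is dominated by $e + f_1 + f_2,$ and $e$ is
subequivalent to it.
This proves the first statement.
For the second, write $p = p' + \io (w)$ and apply the first to~$p'.$
\end{proof}

As in Definition~1.3 of~\cite{OP}, we say that the order on projections
over $B$ is {\emph{determined by traces}} if, for $p, q \in V (B),$ we
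have $p \leq q$ whenever $\tau (p) < \tau (q)$ for every tracial state
$\tau$ on~$B.$

\begin{thm}\label{Order}
Assume~(T).
The following are equivalent:
\begin{itemize}
\item[(1)]
The order on projections over $B$ is determined by traces.
\item[(2)]
If $x, y \in S (A, \af)$ satisfy $\tau (x) < \tau (y)$ for every invariant
tracial state $\tau$ on $A,$ then $x \leq y.$
\end{itemize}
\end{thm}

\begin{proof}
The invariant tracial states on $A$ are exactly the restrictions of the
tracial states on~$B.$
If there are none, both conditions fail, since $[1] \not\leq 0.$
So assume there is one.
By compactness, strict inequalities between traces hold with a uniform
gap.
By Lemma~\ref{Small}, every nonzero element dominates nonzero elements
whose traces are uniformly as small as we wish.

Assume~(1), and let $x$ and $y$ be as in~(2).
Write $y = y' + w$ with $w \neq 0$ and with $\tau (x) < \tau (y')$ for all
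invariant~$\tau.$
Then $\io (x) \leq \io (y').$
So $x \leq y$ by Proposition~\ref{Descend}(2).

Assume~(2), and suppose that $\tau (p) < \tau (q)$ for all tracial states
on~$B.$
Choose a nonzero $w \in S$ such that $\io (w) \leq q$ and
$\tau (p) + 2 \tau (w) < \tau (q)$ for all~$\tau.$
Lemma~\ref{Sandwich} gives $x, y \in S$ with
\[
p \leq \io (x) \leq p + \io (w) \andeqn \io (y) \leq q \leq \io (y + w).
\]
Then $\tau (x) < \tau (y)$ for all invariant~$\tau.$
So $x \leq y,$ and $p \leq q.$
\end{proof}

The following lemma is a way to verify conditions in~$S.$
Define
\[
\Sigma_n (x) = \sum_{j = 0}^n \af_*^{- j} (x)
\]
for $x$ in $V (A)$ or in $K_0 (A).$

\begin{lem}\label{Birk}
Assume~(T).
Let $x, y \in V (A)$ satisfy $\Sigma_n (x) \leq \Sigma_n (y)$ for all
large~$n.$
Then $x \leq y + w$ in $S$ for every nonzero $w \in S.$
\end{lem}

\begin{proof}
Represent $x$ and $y$ by projections $p, q \in M_l (A).$
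Fix a large~$n.$
For $\nu = 0, 1,$ choose a partial isometry $s_{\nu}$ over $A$ which
implements $\Sigma_{n + \nu} (x) \leq \Sigma_{n + \nu} (y).$
Let $F$ contain the matrix entries of $s_0$ and $s_1,$ and those of
$\af^{- j} (p)$ and $\af^{- j} (q)$ for $0 \leq j \leq n + 1.$
Choose towers for $(F, \ep, n),$ with $\ep$ small and with
$l [r] \leq w.$

For almost commuting projections $e$ and $f,$ write $[e f]$ for the class
of a projection close to~$e f.$
If $\ep$ is small enough, then in $S$ we have
\[
x = [r p] + \sum_{\nu, j} [e_{\nu, j} p]
  = [r p] + \sum_{\nu} \sum_{j = 0}^{n + \nu}
       [e_{\nu, 0} \af^{- j} (p)],
\]
and similarly for~$y.$
The element $e_{\nu, 0} s_{\nu}$ shows that each inner sum for $p$ is
dominated by the corresponding sum for~$q.$
Since $[r p] \leq l [r] \leq w,$ the result follows.
\end{proof}

\section{Stable rank of crossed products}\label{Sec:SR}

We now show that, once $B$ has real rank zero, stable rank one is
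equivalent to cancellation in the type semigroup.
By Theorem~\ref{Known}(3), this is a statement about monoids.
The refinement arguments we need are of a standard kind; see~\cite{AGOP}.

\begin{lem}\label{Strict}
Assume~(T), and let $N$ be either $S$ or $V (B).$
Then $N$ has cancellation if and only if, for $x, y, z, w \in N$ with
$w \neq 0,$
\begin{equation}\label{SC}
x + w + z \leq y + z \quad {\mbox{implies}} \quad x \leq y.
\end{equation}
\end{lem}

\begin{proof}
Cancellation clearly implies~(\ref{SC}).
For the converse, note that $N$ has refinement, using
Theorem~\ref{RRSimple} when $N = V (B).$
Suppose $x + z = y + z.$
We may assume $x \neq 0.$
By simplicity, refinement, and Lemma~\ref{Small}, the element $z$ is a sum
of nonzero elements $z_j$ with $3 z_j \leq x.$
Canceling these one at a time, we reduce to the case in which $z \neq 0$
and $3 z \leq x.$
By refinement, write
\[
x = a + b, \qquad y = a + c, \andeqn z = b + d = c + d.
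\]
Then $3 z \leq a + z,$ so $z \leq a$ by~(\ref{SC}).
Hence $a = a' + d$ for some $a',$ and $x = a' + z = y.$
\end{proof}

\begin{thm}\label{SRSimple}
Assume~(T).
Then $C^* (\Z, A, \af)$ has stable rank one if and only if $S (A, \af)$ has
cancellation.
\end{thm}

\begin{proof}
Suppose that $V (B)$ has cancellation.
Let $x + w + z \leq y + z$ in $S,$ with $w \neq 0.$
Then $\io (x + w) \leq \io (y),$ so $y \neq 0.$
Write $y = y' + w'$ with $0 \neq w' \leq w.$
Cancellation gives $\io (x) \leq \io (y').$
By Proposition~\ref{Descend}(2), we get $x \leq y' + w' = y.$
So $S$ has cancellation by Lemma~\ref{Strict}.

Now suppose that $S$ has cancellation.
Let $p + v + z \leq q + z$ in $V (B),$ with $v \neq 0.$
Enlarging $z,$ we may assume that $z = \io (z_0)$ with $z_0 \in S.$
Choose a nonzero $w \in S$ with $4 \io (w) \leq v.$
If $q = 0,$ then Proposition~\ref{Descend}(2) gives
$4 w + z_0 \leq w + z_0,$ contradicting cancellation.
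So we may also require $\io (w) \leq q.$
By Lemma~\ref{Sandwich}, there are $x, y \in S$ with
\[
p \leq \io (x) \leq p + \io (w) \andeqn \io (y) \leq q \leq \io (y + w).
\]
Then $\io (x + 3 w + z_0) \leq \io (y + w + z_0).$
Proposition~\ref{Descend}(2) gives
\[
x + 3 w + z_0 \leq y + 2 w + z_0.
\]
So $x \leq y,$ and $p \leq q.$
By Lemma~\ref{Strict}, the monoid $V (B)$ has cancellation.
Now use Theorems \ref{RRSimple} and~\ref{Known}(3).
\end{proof}

\begin{cor}\label{Suff}
Assume~(T).
\begin{itemize}
\item[(1)]
Suppose that for each nonzero $w \in V (A)$ there is $n$ with
$[1] \leq \Sigma_n (w).$
Then $B$ has real rank zero and stable rank one.
\item[(2)]
Suppose there is $\rho \geq 0$ such that, for $x, y \in V (A),$ we have
$x \leq y$ whenever $\tau (x) + \rho < \tau (y)$ for all tracial states
$\tau$ on~$A.$
Then $B$ has real rank zero and stable rank one, and the order on
projections over $B$ is determined by traces.
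\end{itemize}
\end{cor}

\begin{proof}
We prove~(1).
Let $x, y, z, w \in V (A),$ with $w \neq 0,$ satisfy
$x + w + z \leq y + z$ in~$S.$
Then $y - x - w \geq g - \af_* (g)$ for some $g \in K_0 (A).$
Choose $l$ with $- l [1] \leq g \leq l [1].$
The sum $\Sigma_n (g - \af_* (g))$ telescopes, so
\[
\Sigma_n (y) - \Sigma_n (x) \geq \Sigma_n (w) - 2 l [1].
\]
Since $[1]$ is invariant, the hypothesis shows that the right side
dominates $[1]$ for all large~$n.$
In particular, $y \neq 0.$

Write $y = y' + w'$ with $w' \neq 0$ and $2 w' \leq w.$
Then
\[
x + w' + (w' + z) \leq y' + (w' + z)
\]
in~$S.$
The same computation gives $\Sigma_n (x) \leq \Sigma_n (y')$ for large~$n.$
This holds in $V (A),$ because $A$ has stable rank one.
Lemma~\ref{Birk} gives $x \leq y$ in~$S.$
Apply Lemma~\ref{Strict} and Theorem~\ref{SRSimple}.

In~(2), the algebra $A$ must have a tracial state, and hence an invariant
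one.
The hypothesis of~(1) holds, since the traces of $\Sigma_n (w)$ tend
uniformly to infinity.
Let $x, y \in V (A)$ satisfy $\tau (x) < \tau (y)$ for all
invariant~$\tau.$
Write $y = y' + w$ with $w \neq 0$ and with $\tau (x) < \tau (y')$ for all
invariant~$\tau.$
For all large $n,$ every tracial state $\tau$ satisfies
\[
\tau (\Sigma_n (x)) + \rho < \tau (\Sigma_n (y')).
\]
Otherwise, a weak* limit point of Ces\`{a}ro averages of tracial states
would be an invariant tracial state with $\tau (y') \leq \tau (x).$
Lemma~\ref{Birk} gives $x \leq y$ in $S,$ and Theorem~\ref{Order} applies.
\end{proof}

The case $\rho = 0$ of~(2) is the main theorem of~\cite{OP}.
Results close to~(2), for separable exact algebras with finite radius of
comparison, are in~\cite{ELNW}.

\begin{thm}\label{SRGeneral}
Assume~(R), and suppose that the equivalent conditions of
Theorem~\ref{RRGeneral} hold.
Then $C^* (\Z, A, \af)$ has stable rank one if and only if $S (A, \af)$ has
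cancellation.
\end{thm}

\begin{proof}
By Theorem~\ref{Exact}, we may identify $S$ with the set of $x \in V (B)$
such that $\dt (x) = 0.$
So necessity is clear.
Assume that $S$ has cancellation.

We claim that if $p, w \in V (B)$ and $p \leq n w$ for some $n,$ then
there is $w' \leq w$ with $\dt (w') = - \dt (p).$
Represent $p$ and $w$ by orthogonal projections $e$ and~$f.$
Then $a = e + \frac{1}{2} f$ is admissible, because it lies in the ideal
generated by $a - a^2.$
Proposition~\ref{Interp} gives a projection $g \leq e + f$ with
$[g] \in S$ and with $\| g e - e \|$ as small as we wish.
Such a projection is close to $e + f'$ for some projection $f' \leq f.$
Take $w' = [f'].$

Now let $p + z = q + z$ in $V (B).$
We may assume that $z$ is a multiple of $[1].$
We have $\dt (p) = \dt (q)$ and $2 p + z = 2 q + z.$
By the claim, there are $p' \leq p$ and $q' \leq q$ such that $p + p'$ and
$q + q'$ are in~$S.$
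Then
\[
(p + p') + z + v = 2 (q + q') + z
\]
for some $v \in V (B),$ and $\dt (v) = 0.$
Canceling $z$ in $S$ gives $p \leq 4 q.$

We next find $w$ with $w \leq p,$ $w \leq q,$ and $p \leq 4 w.$
Suppose $a, b \leq q,$ and write $q = a + a'.$
By refinement, $b = b_1 + b_2$ with $b_1 \leq a$ and $b_2 \leq a'.$
Then $a + b_2$ dominates both $a$ and $b,$ and is dominated by both $q$ and
$a + b.$
Write $p$ as a sum of four elements dominated by $q,$ and use this
observation three times to obtain~$w.$

By the claim, there is $w_1 \leq w$ with $\dt (w_1) = - \dt (p).$
By the claim again, there is $w_2 \leq w$ with $\dt (w_2) = \dt (p).$
Write $p = p_1 + w_2$ and $q = q_1 + w_2.$
Then $p_1,$ $q_1,$ and $w_1 + w_2 + z$ are in $S,$ and
\[
p_1 + (w_1 + w_2 + z) = q_1 + (w_1 + w_2 + z).
\]
So $p_1 = q_1,$ and $p = q.$
Apply Theorem~\ref{Known}(3).
\end{proof}

\section{Examples}\label{Sec:Ex}

We give three examples.
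The first starts from an arbitrary automorphism, and the last shows that
both of the obstructions in the nonsimple case occur.

\begin{exa}
Let $A_0$ be a simple unital C*-algebra with real rank zero and stable
rank one, and let $\beta$ be any automorphism of~$A_0.$
Let $\Omega$ be the profinite completion of $\Z,$ and let
$\gamma \in \Aut (C (\Omega))$ be translation by~$1.$
Set $A = C (\Omega) \otimes A_0$ and $\af = \gamma \otimes \beta.$
The residue classes modulo $n + 1$ give a tower of central projections
with no remainder, so $\af$ has the Rokhlin property.
There are no nontrivial invariant ideals.
By Corollary~\ref{Cases}, the generalized Bunce-Deddens algebra
$C^* (\Z, A, \af)$ has real rank zero.
In particular, $A_0$ may be the algebra with perforated $K_0$-group
from~\cite{RR1}.
\end{exa}

\begin{exa}
Let $A$ be any unital C*-algebra with real rank zero, stable rank one, and
$K_1 (A) = 0.$
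No restriction is placed on its ideals or on the order on $K_0 (A).$
If $\af$ has the Rokhlin property, then $C^* (\Z, A, \af)$ has real rank
zero by Corollary~\ref{Cases}.
By Theorem~\ref{Exact}, its Murray-von Neumann semigroup is $S (A, \af).$
This semigroup is therefore determined by the ordered group $K_0 (A)$ and
the automorphism~$\af_*.$
\end{exa}

\begin{exa}
Let $A_0$ be a nonzero unital C*-algebra with real rank zero and stable
rank one.
Then $A = \ell^{\infty} (\Z, A_0)$ has the same properties.
The shift $\af$ has the Rokhlin property, again by using residue classes.
We claim that $B = C^* (\Z, A, \af)$ has real rank zero if and only if
$K_1 (A_0) = 0.$

Suppose $K_1 (A_0) = 0.$
By parts (4) and~(5) of Theorem~\ref{Known}, every unitary in $A$ is a
limit of exponentials.
So $K_1 (A) = 0,$ and Corollary~\ref{Cases} applies.
Otherwise, choose a unitary $v \in A_0$ with $[v] \neq 0,$ and set
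$I = c_0 (\Z, A_0).$
The sequence which is $v$ at nonnegative integers and $1$ at negative
integers defines an element of $K_1 (A / I)^{\af}.$
An element of $K_1 (A)^{\af}$ has the same image in $K_1 (A_0)$ at every
coordinate, so it cannot lift this class.
By Theorem~\ref{RRGeneral}, the real rank of $B$ is not zero.

In either case, $S (A, \af)$ does not have cancellation.
Indeed, if $x$ is the class of the characteristic function of
$\{ 1, 2, \ldots \}$ and $w$ is that of $\{ 0 \},$ then $x + w = x.$
So for $K_1 (A_0) = 0$ the crossed product has real rank zero but does not
have stable rank one.
\end{exa}

\end{document}
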